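\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aff}{Aff}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{exas}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Irreducible affine representations of countable groups]
{Irreducible affine representations of countable groups}
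\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a countable group is $C^*$-simple if and only if it acts faithfully and minimally by affine homeomorphisms of a compact convex set, and if and only if its generic affine representation is irreducible. Under a uniform version of Powers' property, the generic representation is also prime, and every continuous affine self-map is a pointwise limit of group elements. It follows that every acylindrically hyperbolic group, and every finitely generated linear group which is not virtually solvable, has continuum many prime irreducible affine representations. For every non-amenable countable group we identify the space underlying the universal irreducible representation: it is the Gleason cover of the Cantor cube of weight continuum. We also answer in the negative a question of Furstenberg, Glasner and Weiss on affinely prime cascades.
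\end{abstract}

\maketitle

\section*{}

In \cite{FGW} Furstenberg, Glasner and Weiss proposed a representation theory in which groups act on compact convex sets instead of vector spaces. They expected $PSL(2,\R)$ to have many irreducible representations in this sense. They found instead a single nontrivial one, and the reason is that the universal irreducible representation of this group is \emph{prime}: it has no proper nontrivial quotient. Three questions arise for other groups. How plentiful are the irreducible representations? Do prime ones exist? What is the universal one? We take up these questions for countable groups, where the original expectation turns out to be right.

The affine representations of a countable group $\Ga$ form a compact metric space, so one can ask about a generic representation. We prove that it is irreducible exactly when $\Ga$ is $C^*$-simple, that is, when the reduced $C^*$-algebra of $\Ga$ is simple. In that case it is an action on the Poulsen simplex in which \emph{every} orbit is dense. Conversely, a group with a faithful affine action all of whose orbits are dense is $C^*$-simple. Under a uniformity hypothesis, which holds for example for lattices in center-free semisimple Lie groups without compact factors, the generic representation satisfies an analogue of Burnside's theorem on irreducible matrix groups, and this makes it prime. We do not know whether this hypothesis is needed. Finally, the universal irreducible representation is the space of probability measures on the Furstenberg boundary $\Pi_s(\Ga)$, and we show that, as a topological space, $\Pi_s(\Ga)$ is the same for all non-amenable countable groups.

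Glasner \cite{Gl2} showed that the full group of affine homeomorphisms of the Poulsen simplex acts minimally on it, and hence so do its dense subgroups. The link between $C^*$-simplicity and boundaries is due to Kalantar and Kennedy \cite{KK}. Our use of Baire category in a space of shift invariant sets follows Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV}. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} constructed continuum many disjoint minimal systems and used a theorem of Balcar and B{\l}aszczyk to identify the universal minimal system as a space. We obtain the corresponding statements for strongly proximal systems. What makes this possible is convexity: two configurations can be joined by a slowly varying convex combination, at an arbitrarily small cost in every local convex constraint.

In the first section we set up the space of affine systems and prove the approximation result on which the next two sections rest. The second section contains the characterization of $C^*$-simplicity (Theorem \ref{minimal}). In the third we construct prime representations (Theorem \ref{prime}), and we answer Problem 1.16 of \cite{FGW} by showing that an affinely prime cascade has at most three points. In the last section we determine the space $\Pi_s(\Ga)$ (Theorem \ref{universal}).

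\section{The space of affine dynamical systems}

Throughout, $\Ga$ is a countably infinite group. A \emph{system} is a nonempty compact space on which $\Ga$ acts by homeomorphisms. It is \emph{minimal} if every orbit is dense, and \emph{prime} if every factor map onto a system with more than one point is injective. It is \emph{topologically free} if no element other than $e$ fixes a nonempty open set pointwise. We write $M(X)$ for the space of probability measures on $X$. A \emph{boundary} is a minimal system $X$ in which the orbit closure of every element of $M(X)$ contains a point mass.

An \emph{affine system} is a compact convex metrizable subset $Q$ of a locally convex space on which $\Ga$ acts by affine homeomorphisms. It is \emph{irreducible} if it has no proper nonempty closed convex invariant subset. It is \emph{affinely prime} if every affine factor map onto a nontrivial affine system is injective. The words minimal and prime keep their topological meaning. Thus a minimal affine system is irreducible, and a prime one is affinely prime. The space of continuous affine real functions on $Q$ is denoted by $\Aff(Q)$.

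We use the following known facts.
\begin{itemize}
\item[(A)] In an irreducible affine system the closure of the extreme points is a boundary. There is a universal boundary $\Pi_s(\Ga)$, which is a single point if and only if $\Ga$ is amenable. It maps continuously and equivariantly into $M(X)$ for every system $X$. See \cite{Gl1} and \cite[Section 1]{FGW}.
\item[(B)] $\Ga$ is $C^*$-simple if and only if it has a topologically free boundary, and if and only if $\Pi_s(\Ga)$ is topologically free. The space $\Pi_s(\Ga)$ is extremally disconnected. See \cite{KK} and \cite{BKKO}.
\end{itemize}

Let $\K=[0,1]^{\N\times\Ga}$, with the action $(gu)(n,h)=u(n,hg)$. We call $u(n,\cdot)$ the $n$-th \emph{row} of $u$, and we write $u(h)$ for $u(\cdot,h)$. Every affine system $Q$ embeds in $\K$, by $q\mapsto(a_n(hq))_{n,h}$, where the $a_n\colon Q\to[0,1]$ are continuous affine functions separating points. Fix positive weights $w(n,h)$ with sum $1$, and for bounded arrays put
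$$
\|u\|=\sum_{n,h}w(n,h)\,|u(n,h)|.
$$
This norm induces the product topology on $\K$.

\begin{defns}
\begin{enumerate}
\item $\cQ$ is the space of nonempty closed convex invariant subsets of $\K$, with the Hausdorff metric $d$ defined by $\|\cdot\|$. It is compact. A property is \emph{generic} if it holds on a residual subset of $\cQ$ (or of $\cQ^k$).
\item A real function on $\K$ is \emph{finitary} if it is an affine function of finitely many coordinates. A \emph{finitary map} $T$ assigns to $u\in\K$ an array $Tu\in\R^{\N\times\Ga}$ whose coordinates are finitary functions of $u$, all but finitely many of them identically zero.
\end{enumerate}
\end{defns}

\begin{lem}\label{simplex}
The space $\cQ$ has no isolated points. A generic $Q\in\cQ$ is a Choquet simplex on which $\Ga$ acts faithfully.
\end{lem}

\begin{proof}
Let $Q\in\cQ$ and $\eta>0$, and choose $n$ so that the rows after the $n$-th have total weight less than $\eta$. Every $Q'\in\cQ$ with the same projection as $Q$ to the first $n$ rows satisfies $d(Q,Q')<\eta$. We can let the later rows be zero, or let them be arbitrary. So $Q$ is not isolated, and for $g\ne e$ the open set of systems on which $g$ acts nontrivially is dense.

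For $\ep>0$ consider the set of those $Q$ for which there are points $q_1,\dots,q_k\in Q$ and finitary functions $\ell_1,\dots,\ell_k$, strictly positive on $Q$ and with sum $1$, such that
\begin{equation}\label{approx}
\max_{u\in Q}\Big\|u-\sum_j\ell_j(u)q_j\Big\|<\ep.
\end{equation}
This set is open. To see that it is dense, take $Q$, $\eta<\ep/2$ and $n$ as above. Choose strictly positive continuous functions $\psi_1,\dots,\psi_k$ on $Q$ with sum $1$, and points $q_j\in Q$, with $\|u-\sum\psi_j(u)q_j\|<\ep/2$ on $Q$. Let $\iota u$ have the same first $n$ rows as $u$, let its row $n+j$ be $h\mapsto\psi_j(hu)$ for $j\le k$, and let the other rows vanish. The map $\iota$ is equivariant, and the closed convex hull $Q'$ of $\iota(Q)$ is within $\eta$ of $Q$. Put $\ell_j(v)=v(n+j,e)$ for $j<k$, and $\ell_k=1-\sum_{j<k}\ell_j$. With the points $\iota q_j$, the estimate \eqref{approx} holds on $\iota(Q)$, and by convexity it holds on $Q'$.

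A generic $Q$ satisfies \eqref{approx} for every $\ep$. Let $\sigma\colon Q\to M(Q)$ be a pointwise cluster point, as $\ep\to0$, of the affine maps $u\mapsto\sum\ell_j(u)\delta_{q_j}$. Then $\sigma$ is affine and $\sigma(u)$ has barycenter $u$. If $u=\sum\alpha_iu_i$ is a convex combination and $f$ is convex and continuous, then
$$
\sigma(u)(f)=\sum\alpha_i\,\sigma(u_i)(f)\ge\sum\alpha_if(u_i).
$$
The finitely supported measures with barycenter $u$ are dense among all measures with barycenter $u$. So $\sigma(u)$ dominates all of these in the Choquet order, and $Q$ is a simplex by the Choquet--Meyer theorem \cite{P}.
\end{proof}

For a finite set $D\subset\Ga$, we say that $M\subset\Ga$ is \emph{$D$-separated} if the sets $Dm$, $m\in M$, are pairwise disjoint.

\begin{lem}\label{glue}
For every $\eta>0$ there is a finite set $D\ni e$ with the following property. Let $M$ be $D$-separated, let $Q\in\cQ$, and let $z$ and $z_m$, $m\in M$, be points of $Q$. Then there is $u\in\K$, depending continuously on $(z_m)\in Q^M$, such that
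$$
\|mu-z_m\|\le\eta\quad(m\in M),\qquad\qquad\dist(gu,Q)\le\eta\quad(g\in\Ga).
$$
\end{lem}

\begin{proof}
Choose a finite symmetric set $F\ni e$ such that the complement of $\N\times F$ has weight at most $\eta/2$, and an integer $L\ge2/\eta$. Let $\theta\colon\Ga\to[0,1]$ be $1$ on $F$, equal to $(L+1-j)/L$ on $F^j\setminus F^{j-1}$ for $2\le j\le L$, and $0$ outside $F^L$. Then $|\theta(fh)-\theta(h)|\le1/L$ for $f\in F$ and $h\in\Ga$. Put $D=F^{L+1}$ and
$$
u(h)=z(h)+\sum_{m\in M}\theta(hm^{-1})\big(z_m(hm^{-1})-z(h)\big).
$$
At most one term of the sum is nonzero, so $u\in\K$. The arrays $mu$ and $z_m$ agree on $F$, which gives the first estimate.

Fix $g$. The term with index $m$ vanishes on $Fg$ unless $g\in Dm$, and this happens for at most one $m$. If there is no such $m$, then $gu=gz$ on $F$. Otherwise put $t=\theta(gm^{-1})$. On $F$, each coordinate of $gu$ is within $1/L$ of the same coordinate of $(1-t)\,gz+t\,gm^{-1}z_m$, and this is a point of $Q$.
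\end{proof}

\begin{defns}
\begin{enumerate}
\item A \emph{$(D,\ep)$-marker of length $N$} consists of a $D$-separated set $M$ and elements $r_1,\dots,r_N\in\Ga$, not necessarily distinct, such that for every $g\in\Ga$ we have $r_ig\in M$ for all but at most $\ep N$ values of $i$.
\item $\Ga$ \emph{has markers} if there is a $(D,\ep)$-marker for every finite $D$ and every $\ep>0$. It \emph{has uniform markers} if the length can be chosen to depend on $\ep$ alone.
\end{enumerate}
\end{defns}

These are relaxations of Powers' property \cite{H}. Sets which meet all translates of a finite set in this way are studied in \cite{KRS}.

For a finitary map $T$, a finite sequence $\bs=(s_1,\dots,s_N)$ in $\Ga$ and $Q\in\cQ$, put
$$
\delta_T(Q)=\max_{u\in Q}\dist(Tu,Q),\qquad
\Delta_{T,\bs}(Q)=\max_{u\in Q}\frac1N\sum_{i=1}^N\|s_iu-Tu\|.
$$
Both are continuous functions of $Q$. The first measures how far $T$ is from mapping $Q$ into itself, and the second how well the elements $s_i$ imitate $T$.

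\begin{lem}\label{key}
Let $T_1,\dots,T_k$ be finitary maps and let $0<\ep<1$. Assume either that $\Ga$ has uniform markers, or that $\Ga$ has markers and the $T_j$ are constant. Then there is a finite sequence $\bs$ with the following property. For every $T\in\{T_1,\dots,T_k\}$ and every $Q\in\cQ$ there is $Q'\in\cQ$ with
$$
d(Q,Q')\le\ep\qquad\text{and}\qquad\Delta_{T,\bs}(Q')\le\delta_T(Q)+4\ep.
$$
\end{lem}

\begin{proof}
Choose $0<\eta\le\ep$ so small that, for all $j$ and all $u,v\in\K$, we have $\eta\|u-T_jv\|\le\ep$, and $\|u-v\|\le\eta$ implies $\|T_ju-T_jv\|\le\ep$. Let $D$ be given by Lemma \ref{glue}.

In the uniform case let $N$ be the length which corresponds to $\eta$. Choose $t_0,\dots,t_N\in\Ga$ with the sets $Dt_i$ pairwise disjoint, and then a $(\bigcup_iDt_i,\eta)$-marker $(M;r_1,\dots,r_N)$. In the constant case choose only $t_0$ and $t_1$, take a $(Dt_0\cup Dt_1,\eta)$-marker $(M;r_1,\dots,r_N)$ of any length, and put $t_i=t_1$ for $2\le i\le N$. In both cases $\bigcup_it_iM$ is $D$-separated, and $t_im=t_{i'}m'$ only when $t_i=t_{i'}$ and $m=m'$. Put $s_i=t_ir_i$.

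Fix $T$, $Q$ and a point $q\in Q$. Since $Q$ is convex, a partition of unity gives a continuous map $\zeta\colon T(\K)\to Q$ with $\|\zeta(y)-y\|\le\dist(y,Q)+\ep$. For $v\in\K$ define
$$
z=z_{t_0m}=q,\qquad z_{t_im}=\zeta\big(T(r_i^{-1}mv)\big)\qquad(m\in M,\ 1\le i\le N).
$$
This is unambiguous, because the $t_i$ are distinct unless $T$ is constant. Let $\Phi(v)$ be the array which Lemma \ref{glue} produces from these points. The map $\Phi\colon\K\to\K$ is continuous, so by the Schauder--Tychonoff theorem it has a fixed point $u$.

Let $g\in\Ga$. We have $\dist(gu,Q)\le\eta$, hence $\dist(T(gu),Q)\le\delta_T(Q)+\ep$. If $r_ig=m\in M$, then $s_igu=t_imu$ is within $\eta$ of $z_{t_im}=\zeta(T(gu))$, so that
$$
\|s_igu-T(gu)\|\le\delta_T(Q)+3\ep.
$$
There are at most $\eta N$ other values of $i$, and they contribute at most $\ep$ to the average over $i$. Thus, for all $g\in\Ga$,
\begin{equation}\label{constraints}
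\dist(gu,Q)\le\eta,\qquad\frac1N\sum_i\|s_igu-T(gu)\|\le\delta_T(Q)+4\ep.
\end{equation}

Let $Q'$ be the set of all $u\in\K$ which satisfy \eqref{constraints} for every $g$. It is closed and invariant. It is convex because $Q$ is convex and $T$ is affine. It lies within $\eta$ of $Q$. For each $q\in Q$ it contains a point within $\eta$ of $q$, namely $t_0mu$, where $u$ is the fixed point above and $m\in M$.
\end{proof}

\begin{prop}\label{generic}
Suppose that $\Ga$ has markers, and let $k\ge1$. A generic $(Q_1,\dots,Q_k)\in\cQ^k$ has the following property. For all constant maps $A_j\colon Q_j\to Q_j$ and every $\ep>0$ there are $s_1,\dots,s_N\in\Ga$ with
\begin{equation}\label{imitate}
\frac1N\sum_{i=1}^N\|s_iu-A_ju\|<\ep\qquad\text{for all $j$ and all }u\in Q_j.
\end{equation}
If $\Ga$ has uniform markers, the same holds for all continuous affine maps $A_j\colon Q_j\to Q_j$.
\end{prop}

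\begin{proof}
Let $T_1,\dots,T_k$ be finitary maps with rational coefficients, constant unless $\Ga$ has uniform markers, and let $\eta>0$ be rational. Consider the set of $k$-tuples for which some $\bs$ satisfies
$$
\Delta_{T_j,\bs}(Q_j)<\delta_{T_j}(Q_j)+\eta\qquad(1\le j\le k).
$$
It is open. It is dense by Lemma \ref{key} and the continuity of $\delta_{T_j}$. Let $(Q_1,\dots,Q_k)$ belong to all of these countably many sets.

Finitary functions are uniformly dense in $\Aff(Q_j)$, see \cite[Section 4]{P}. So, given the $A_j$, we can choose $T_j$ as above with $\|T_ju-A_ju\|<\eta$ on $Q_j$. Then $\delta_{T_j}(Q_j)<\eta$, and \eqref{imitate} holds with $\ep=3\eta$.
\end{proof}

\section{Minimal affine systems and $C^*$-simplicity}

Markers come from boundaries, by a standard separation argument.

\begin{lem}\label{average}
Let $Y$ be a boundary, $O\subset Y$ a nonempty open set and $\ep>0$. There are $r_1,\dots,r_N\in\Ga$ such that for every $y\in Y$ we have $r_iy\in O$ for all but at most $\ep N$ values of $i$.
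\end{lem}

\begin{proof}
Let $\psi\colon Y\to[0,1]$ be continuous, vanish outside $O$ and attain the value $1$. Suppose that no convex combination of the functions $\psi\circ r$, $r\in\Ga$, exceeds $1-\ep$ everywhere. By the Hahn--Banach theorem there is then $\nu\in M(Y)$ with $\nu(\psi\circ r)\le1-\ep$ for all $r$. This is impossible, since the orbit closure of $\nu$ contains every point mass. So such a combination exists, and its coefficients can be taken rational.
\end{proof}

Recall that, up to affine homeomorphism, the \emph{Poulsen simplex} is the only nontrivial metrizable Choquet simplex whose extreme points are dense \cite{LOS}.

\begin{thm}\label{minimal}
For a countably infinite group $\Ga$ the following are equivalent.
\begin{enumerate}
\item $\Ga$ is $C^*$-simple.
\item $\Ga$ has markers.
\item A generic $Q\in\cQ$ is the Poulsen simplex, with a faithful and minimal action of $\Ga$.
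\item $\Ga$ has a faithful minimal affine system.
\item The irreducible systems are dense in $\cQ$.
\end{enumerate}
When these conditions hold, there is a family $\{Q_t\}$ of continuum many systems as in {\rm(3)} such that $\prod_tQ_t$ is minimal. In particular no two of them have a common nontrivial factor.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). Let $Y$ be a topologically free boundary and $D\subset\Ga$ a finite set. The fixed point sets of the nontrivial elements of $D^{-1}D$ are closed and nowhere dense. Hence there is a nonempty open set $O$ whose translates $gO$, $g\in D$, are pairwise disjoint. For any $y_0\in Y$ the set $M=\{g:gy_0\in O\}$ is $D$-separated, and Lemma \ref{average} supplies the elements $r_i$.

(2) $\Rightarrow$ (3). By Proposition \ref{generic} with $k=1$, a generic $Q$ is minimal. By Lemma \ref{simplex} it is a simplex with a faithful action. The closure of its extreme points is invariant, so it is all of $Q$.

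Clearly (3) implies (4) and (5).

(4) $\Rightarrow$ (1). A minimal affine system $Q$ is irreducible and is the closure of its extreme points. By (A) it is a boundary. Suppose that $g$ fixes a neighborhood of a point $x$. For each $y\in Q$ it then fixes $(1-t)x+ty$ for small $t>0$, and hence it fixes $y$. So a faithful affine action is topologically free, and (B) applies.

(5) $\Rightarrow$ (1). Let $F\subset\Ga\setminus\{e\}$ be finite. The function
$$
\lambda(u)=u(1,e)-\sum_{f\in F}u(1,f)
$$
has maximum $1$ on $\K$. So it has a positive maximum on some irreducible $Q$ close to $\K$, and this maximum is attained at an extreme point $x$. For $f\in F$ we get $x(1,e)>x(1,f)$, whence $fx\ne x$. By (A), some point of $\Pi_s(\Ga)$ is moved by every element of $F$. Now if $g\ne e$ fixed a nonempty open subset of $\Pi_s(\Ga)$, finitely many translates of that set would cover $\Pi_s(\Ga)$. Every point would then be fixed by one of finitely many conjugates of $g$, a contradiction. Thus $\Pi_s(\Ga)$ is topologically free.

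For the last assertion, let $(Q_1,\dots,Q_k)$ be as in Proposition \ref{generic}, and let $u_j,q_j\in Q_j$. Apply \eqref{imitate} to the constant maps $q_j$ and sum over $j$. We find $s\in\Ga$ with $\sum_j\|su_j-q_j\|<k\ep$. So $Q_1\times\dots\times Q_k$ is minimal for a generic $k$-tuple. Since $\cQ$ has no isolated points, Mycielski's theorem \cite[19.1]{Ke} gives a Cantor set in $\cQ$ such that, for every $k$, all $k$-tuples of distinct members lie in the prescribed residual subset of $\cQ^k$. A product is minimal when all its finite subproducts are.
\end{proof}

\begin{cor}
A countable group has a nontrivial minimal affine system if and only if it has a nontrivial $C^*$-simple quotient.
\end{cor}

\begin{proof}
Apply Theorem \ref{minimal} to quotients of the group. A finite group fixes a point in each of its affine systems, and a nontrivial finite group is not $C^*$-simple.
\end{proof}

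\begin{rem}
Le Boudec \cite{LB} constructed non-amenable simple groups which are not $C^*$-simple. They have nontrivial irreducible affine systems, but no nontrivial minimal ones.
\end{rem}

\section{Affinely prime systems}

\begin{thm}\label{prime}
Suppose that $\Ga$ has uniform markers. Then a generic $Q\in\cQ$ is the Poulsen simplex with a faithful minimal action, and it has the following properties.
\begin{enumerate}
\item Every continuous affine map $A\colon Q\to Q$ is a pointwise limit of a net of elements of $\Ga$, and a uniform limit of convex combinations of elements of $\Ga$.
\item For every non-constant $f\in\Aff(Q)$, the constants and the translates of $f$ span a dense subspace of $\Aff(Q)$.
\item $Q$ is prime, and in particular affinely prime.
\end{enumerate}
There are continuum many such systems whose product is minimal.
\end{thm}

\begin{proof}
The first assertion is contained in Theorem \ref{minimal}. The last one follows from the same application of Mycielski's theorem, once the three properties are known to be generic. Let $Q$ be as in the second part of Proposition \ref{generic}, with $k=1$.

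(1) Given $u_1,\dots,u_n\in Q$, sum \eqref{imitate} over these points. Some $s_i$ satisfies $\sum_l\|s_iu_l-Au_l\|<n\ep$. Also, \eqref{imitate} gives $\|\frac1N\sum_is_iu-Au\|<\ep$ for all $u\in Q$.

(2) Choose $p,q\in Q$ with $f(p)\ne f(q)$. For a continuous affine function $\ell\colon Q\to[0,1]$ put $Au=(1-\ell(u))p+\ell(u)q$. By (1), the function
$$
f\circ A=f(p)+(f(q)-f(p))\,\ell
$$
is a uniform limit of convex combinations of translates of $f$. Such functions $\ell$ span $\Aff(Q)$.

(3) Let $R$ be a closed invariant equivalence relation on $Q$ which contains a pair $(x,y)$ with $x\ne y$. By (1) it contains $(Ax,Ay)$ for every continuous affine $A\colon Q\to Q$. Choose $\ell\in\Aff(Q)$ with $\ell(x)=0$ and $\ell(y)=1$. Let $p,q\in Q$ and put $c(t)=(1-t)p+tq$. For $0<t<1$ and all sufficiently small $|\tau|$, the formula $Au=c(t+\tau\ell(u))$ defines an affine map of $Q$ into itself. Hence $(c(t),c(t+\tau))\in R$. Since the interval $(0,1)$ is connected, all the points $c(t)$, $0<t<1$, are equivalent. As $R$ is closed, $(p,q)\in R$.
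\end{proof}

We turn to groups with uniform markers.

\begin{lem}\label{criterion}
Let $\Ga$ act topologically freely on a nonempty Hausdorff space $Y$. Suppose that there is a number $b$ with the following property: for every $N$ and every nonempty open $O\subset Y$ there are $r_1,\dots,r_N\in\Ga$ such that each $y\in Y$ satisfies $r_iy\in O$ for all but at most $b$ values of $i$. Then $\Ga$ has uniform markers.
\end{lem}

\begin{proof}
Define $M$ as in the proof of (1) $\Rightarrow$ (2) in Theorem \ref{minimal}, and take $N\ge b/\ep$.
\end{proof}

\begin{exas}\label{examples}
\begin{enumerate}
\item A group with a topologically free, extremely proximal action on an infinite compact space has uniform markers. By a theorem of Yang (see \cite{Y} and \cite{Fl}), every acylindrically hyperbolic group without nontrivial finite normal subgroups has such an action.
\item A finite direct product of groups with uniform markers has uniform markers.
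\item A finitely generated linear group which is not virtually solvable has an infinite quotient with uniform markers.
\item Let $G$ be a nontrivial connected semisimple real Lie group with trivial center and no compact factors. Every countable Zariski dense subgroup of $G$, and in particular every lattice, has uniform markers.
\end{enumerate}
\end{exas}

\begin{proof}
(1) Extreme proximality means that for all nonempty open sets $V$ and $O$ some group element maps $Y\setminus V$ into $O$. Take pairwise disjoint nonempty open sets $V_1,\dots,V_N$, and $r_i$ with $r_i(Y\setminus V_i)\subset O$. Lemma \ref{criterion} applies with $b=1$.

(2) Take products of markers.

(3) The argument is of the kind used in \cite{BCH}. By Tits \cite{T}, a subgroup $\Ga_0$ of finite index in $\Ga$ has an irreducible representation on a vector space $V$ over a local field, with $\dim V\ge2$, whose image is Zariski connected and contains a proximal element. (An element is proximal if its powers, suitably scaled, converge to an operator of rank one.) Let $Y_0$ be the space of $\Ga_0$-equivariant maps $\Ga\to\mathbb{P}(V)$. It is a product of finitely many projective spaces $\mathbb{P}(V_j)$, and $\Ga$ acts on it by algebraic automorphisms. Choose a normal subgroup $\Ga_1$ of finite index which preserves each factor and has Zariski connected image in $\prod_jGL(V_j)$. Its action on each $V_j$ is irreducible and contains a proximal element. By connectedness, finitely many nonempty Zariski open conditions on an element of $\Ga_1$ can always be met simultaneously.

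Consider the tuples $(p_j)$ of nonzero operators which are limits, after scaling in each $V_j$, of a single sequence in $\Ga_1$. Choose one for which the sum of the ranks is least. If $(p'_j)$ is another such tuple, there is $h\in\Ga_1$ with $p'_jhp_j\ne0$ for all $j$, and $(p'_jhp_j)$ is again such a tuple. For any given $j$ we can choose $p'_j$ of rank one. So all the $p_j$ have rank one, say $p_j=\ell_j(\cdot)v_j$. The corresponding sequence $t_n\in\Ga_1$ converges to the constant $y^+=([v_j])_j$, locally uniformly outside
$$
Z=\{y\in Y_0:\ell_j(y_j)=0\text{ for some }j\}.
$$
Every point can be moved off $Z$ by $\Ga_1$. Hence $Y=\overline{\Ga_1y^+}$ is the only $\Ga_1$-minimal subset of $Y_0$, and so it is $\Ga$-invariant. The orbit $\Ga_1y^+$ is Zariski irreducible and is not a point, so $Y$ is infinite.

If $g\in\Ga$ fixes a nonempty open subset of $Y$, then finitely many $\Ga_1$-translates of the Zariski closed set of fixed points of $g$ cover $Y$. By irreducibility one of them contains $Y$, so $g$ fixes $Y$ pointwise. Thus the image of $\Ga$ in the homeomorphism group of $Y$ is infinite and acts topologically freely.

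Given $N$, choose $h_1,\dots,h_N\in\Ga_1$ successively so that, for each $j$, every set of at most $\dim V_j$ of the functionals $\ell_j\circ h_i$ is linearly independent. A point of $Y_0$ then lies in at most $b=\sum_j\dim V_j$ of the sets $h_i^{-1}Z$. By compactness the same is true with $Z$ replaced by a small open neighborhood $Z'$. Given a nonempty open $O\subset Y$, choose $h\in\Ga_1$ with $hy^+\in O$, and then $n$ with $ht_n(Y\setminus Z')\subset O$. The elements $r_i=ht_nh_i$ satisfy the hypothesis of Lemma \ref{criterion}.

(4) Let $P$ be a minimal parabolic subgroup. There is an irreducible real representation $V$ of $G$ in which the orbit of the highest weight line is $G/P$. A Zariski dense subgroup contains a loxodromic element (see \cite{BQ}), which is proximal in $V$ with attracting point in $G/P$. Apply the argument of (3) with $\Ga_0=\Ga$. The set $Y$ is Zariski dense in $G/P$, on which $G$ acts faithfully. So the quotient obtained there is $\Ga$ itself.
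\end{proof}

\begin{cor}
Let $\Ga$ be a countable acylindrically hyperbolic group, or a finitely generated linear group which is not virtually solvable. Then $\Ga$ has continuum many pairwise non-isomorphic affine systems which are irreducible and affinely prime.
\end{cor}

\begin{proof}
Apply Theorem \ref{prime} to the quotient of $\Ga$ by its maximal finite normal subgroup in the first case, and to the quotient given by Examples \ref{examples}(3) in the second.
\end{proof}

\begin{rem}
Thus $PSL(2,\R)$ has one nontrivial irreducible affine system, while for each of its lattices the prime irreducible systems are dense among all affine systems.

Now let $\Ga$ be a lattice in a center-free simple Lie group $G$ of higher rank. Boutonnet and Houdayer \cite{BH}, extending a theorem of Nevo and Zimmer, proved that for a suitable random walk on $\Ga$ every ergodic stationary measure which is not invariant has a nontrivial flag manifold of $G$ as a measurable factor. Theorem \ref{prime} shows that there is no continuous version of this, even for boundaries. The generic $Q$ is an infinite dimensional boundary whose only factors are itself and a point.
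\end{rem}

\begin{prob}
Is the generic affine system of every $C^*$-simple group prime? Does every group with uniform markers have a nontrivial prime irreducible system of the form $M(X)$? The systems of Theorem \ref{prime} are not of this form.
\end{prob}

A system $X$ is called affinely prime in \cite{FGW} when $M(X)$ is. By \cite[Proposition 1.9]{FGW}, this means that the constants and the translates of any non-constant $f\in C(X)$ span a dense subspace of $C(X)$. Problem 1.16 of that paper asks for a nontrivial, minimal, weakly mixing, uniquely ergodic cascade with this property. A classical spectral argument, which goes back to Godement \cite{Go}, shows that there is none.

\begin{prop}
An affinely prime cascade $(X,T)$ has at most three points.
\end{prop}

\begin{proof}
We may assume that $E=C(X)/\R$ is nonzero. The isometry $U$ of $E$ induced by $T$ generates a group with no nontrivial closed invariant subspace. Let $J$ be the closed ideal of those $a\in\ell^1(\Z)$ for which $a(U)=\sum a_nU^n$ vanishes on the complexification of $E$. Let $\Sigma$ be the set of common zeros of $J$ on the unit circle. It is nonempty and closed under complex conjugation.

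Suppose that $\Sigma$ contains $\lambda$ and $\lambda'\notin\{\lambda,\bar\lambda\}$. Choose real $a,a'\in\ell^1(\Z)$ whose Fourier transforms have disjoint supports and do not vanish at $\lambda$ and $\lambda'$ respectively. Then $a(U)$ and $a'(U)$ are nonzero and their product is zero. So $\ker a(U)$ is a nontrivial closed invariant subspace of $E$, a contradiction.

Hence $\Sigma=\{\lambda,\bar\lambda\}$. Finite sets are sets of spectral synthesis, so $(U-\lambda)(U-\bar\lambda)=0$. Every orbit in $E$ therefore spans a space of dimension at most $2$, and $\dim C(X)\le3$.
\end{proof}

\begin{exa}
For metabelian groups the answer changes. Let $X$ be the compact dual of $\Q$, on which $\Q^*$ acts by automorphisms, and fix $0\ne\chi\in X$. The maps $x\mapsto ax+b\chi$, with $a\in\Q^*$ and $b\in\Q$, form a metabelian group. Since $\Q\chi$ is dense, the action is minimal and uniquely ergodic. A closed invariant space of complex functions which contains a non-constant function is translation invariant, so it contains a nontrivial character. Applying $\Q^*$, we see that it contains all nontrivial characters. In $C(X)$ this shows that the system is affinely prime, and in $L^2(X)$ that it is weakly mixing.
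\end{exa}

\section{The universal irreducible affine system}

In this section $\Ga$ is any non-amenable countable group, and $Y=\Pi_s(\Ga)$. The space $Y$ has no isolated points, since otherwise it would be finite and would carry an invariant measure. Recall that the \emph{$\pi$-weight} of a space is the least size of a family of nonempty open sets such that every nonempty open set contains a member of the family. We shall show that $Y$ has $\pi$-weight $\cont=2^{\aleph_0}$. As $\Ga$ need not have markers, we repeat the gluing construction on an orbit $\Omega\subset Y$ instead of on $\Ga$.

Below, $\mu$ denotes a finitely supported probability measure on $\Ga$. For a function $u$ on $\Omega$ or on $Y$ we put $\mu u(\omega)=\sum_s\mu(s)u(s\omega)$. For every nonempty open $O\subset Y$ and every $\ep>0$ there is $\mu$ such that
\begin{equation}\label{spread}
\mu\{s:s\omega\notin O\}\le\ep,\qquad\mu\{s:s\omega=\omega'\}\le\ep\qquad(\omega,\omega'\in\Omega).
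\end{equation}
Indeed, take at least $2/\ep$ disjoint nonempty open subsets of $O$, apply Lemma \ref{average} to each of them with $\ep/2$, and average the resulting empirical measures.

A \emph{condition} is a finite list of inequalities of the form $\mu u\le c$ or $\mu u\ge c$, each to hold at all points of $\Omega$, for an unknown function $u\colon\Omega\to[0,1]$. It is \emph{flexible} if every point of $\Omega$ is a zero of some solution. We write $\cC^\ep$ for the condition obtained from $\cC$ by weakening each inequality by $\ep$.

\begin{lem}\label{flexible}
Let $\cC_1,\dots,\cC_p$ be flexible conditions, let $f_1,\dots,f_p\in\Ga$ and let $\ep>0$. There is $\mu$ such that, for each $j$, the condition consisting of $\cC_j^\ep$ and the inequality
\begin{equation}\label{new}
\sum_s\mu(s)\,u(f_js\omega)\le\ep\qquad(\omega\in\Omega)
\end{equation}
is flexible.
\end{lem}

\begin{proof}
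Let $F\ni e$ be a finite symmetric set which contains the $f_j$ and the supports of all the measures occurring in the $\cC_j$. Let $\rho(\omega,\omega')$ be the least $n\ge0$ with $\omega'\in F^n\omega$, or $\infty$ if there is none. Fix an integer $L\ge1/\ep$.

We claim that if distinct points of a set $M\subset\Omega$ are at distance more than $2L+2$, then $\cC_j^\ep$ has a solution vanishing on $M$. Choose a solution $z$ of $\cC_j$, and for each $m\in M$ a solution $z_m$ with $z_m(m)=0$. Put
$$
\theta_m=\max\big(0,\,1-\rho(\cdot,m)/L\big),\qquad u=z+\sum_{m\in M}\theta_m\,(z_m-z).
$$
Then $u$ takes values in $[0,1]$ and vanishes on $M$. For each $\omega$, at most one $\theta_m$ is nonzero somewhere on $F\omega$. So on $F\omega$ the function $u$ either equals $z$, or is within $1/L$ of the solution $(1-\theta_m(\omega))z+\theta_m(\omega)z_m$ of $\cC_j$. This proves the claim.

The topological boundaries of the fixed point sets of the elements of $F^{4L+6}$ are nowhere dense in $Y$. Hence there is a nonempty open set $O$ such that each of these elements either fixes $O$ pointwise or moves it off itself. Distinct points of $O\cap\Omega$ are then at distance more than $4L+6$, and distinct points of $f_j(O\cap\Omega)$ are at distance more than $4L+4$. Choose $\mu$ as in \eqref{spread}, with $\ep/2$ in place of $\ep$.

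Let $\omega_0\in\Omega$. At most one point of $f_j(O\cap\Omega)$ is within $2L+2$ of $\omega_0$. Remove this point, add $\omega_0$, and apply the claim to the resulting set. We obtain a solution $u$ of $\cC_j^\ep$ which vanishes at $\omega_0$, and at all but at most one point of $f_j(O\cap\Omega)$. By the choice of $\mu$ it satisfies \eqref{new}.
\end{proof}

By \eqref{spread} there is $\mu_0$ which gives mass at most $1/10$ to each set $\{s:s\omega=\omega'\}$. The condition $\mu_0u\ge9/10$ is flexible, since the indicator function of the complement of any point solves it. Attach this condition to the empty word.

Let $F_1\subset F_2\subset\cdots$ be nonempty finite sets with union $\Ga$. At stage $n\ge1$, first give each word $\tau\in\{0,1\}^n$ a copy of the condition attached to its initial segment of length $n-1$. Then, for each map $\varphi\colon\{0,1\}^n\to F_n$ in turn, apply Lemma \ref{flexible} to the current $2^n$ conditions and the elements $\varphi(\tau)$. Call the resulting measure $\mu_\varphi$, and replace the conditions by the new ones. In the $l$-th application of the lemma, counting through all the stages, use $\ep=2^{-l-2}$. Note that $l\ge n$ at stage $n$.

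By compactness of $[0,1]^\Omega$, for each $t\in\{0,1\}^\N$ there is $u_t\colon\Omega\to[0,1]$ such that, everywhere on $\Omega$ and for all $n$ and $\varphi\colon\{0,1\}^n\to F_n$,
\begin{equation}\label{limit}
\mu_0u_t\ge\frac9{10}-\frac14>\frac12,\qquad
\sum_s\mu_\varphi(s)\,u_t\big(\varphi(t|_n)\,s\,\omega\big)\le2^{-n-1}.
\end{equation}

Regard $\Omega$ as a discrete set, with Stone--\v{C}ech compactification $\beta\Omega$. By (A) there is a continuous equivariant map $y\mapsto\lambda_y$ from $Y$ to $M(\beta\Omega)$. The functions $\phi_t(y)=\lambda_y(u_t)$ are continuous on $Y$, and $\phi_t(sy)=\lambda_y(u_t\circ s)$. Therefore they are nonnegative and satisfy \eqref{limit} at every point of $Y$. In particular the open sets
$$
O_t=\{y\in Y:\phi_t(y)>1/2\}
$$
are nonempty.

We claim that a nonempty open set $V$ is contained in only finitely many of the $O_t$. By minimality $Y=f_1^{-1}V\cup\dots\cup f_k^{-1}V$ for some $f_1,\dots,f_k\in\Ga$. Suppose that $V\subset O_{t_j}$ for distinct $t_1,\dots,t_k$. Take $n$ so large that $2^n>k$, the words $t_j|_n$ are distinct, and all the $f_j$ lie in $F_n$. Choose $\varphi$ with $\varphi(t_j|_n)=f_j$. Summing \eqref{limit} over $j$, we find a point $x\in Y$ with
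$$
\sum_{j=1}^k\phi_{t_j}(f_jx)\le k\,2^{-n-1}<\frac12.
$$
But $f_jx\in V\subset O_{t_j}$ for some $j$. This contradiction proves the claim.

It follows that the $\pi$-weight of $Y$ is at least $\cont$. It is at most $\cont$, because $C(Y)$ embeds in $\ell^\infty(\Omega)$. Now we invoke the theorem of Balcar and B{\l}aszczyk \cite{BB}, in the form used in \cite{GTWZ}: if a countable group acts minimally on a compact space of infinite $\pi$-weight $\kappa$, then the algebra of regular open sets of that space is isomorphic to that of $\{0,1\}^\kappa$. By (B) the space $Y$ is extremally disconnected, so it is the Stone space of its algebra of regular open sets. The Stone space of the algebra of regular open sets of $\{0,1\}^\kappa$ is, by definition, the Gleason cover of that cube. We have proved:

\begin{thm}\label{universal}
For every non-amenable countable group $\Ga$, the Furstenberg boundary $\Pi_s(\Ga)$ has $\pi$-weight $\cont$ and is homeomorphic to the Gleason cover of $\{0,1\}^{\cont}$. In particular, the universal irreducible affine representations $M(\Pi_s(\Ga))$ of all such groups are actions on one and the same compact convex set.
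\end{thm}

\end{document}
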